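\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\B}{\mathbb B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\ps}{{\partial\Sigma}}
\newcommand{\hts}{H^2(\Sigma)}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[Finite Riemann surfaces in the ball]{A short proof of the isomorphism theorem for finite Riemann surfaces in the ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
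Kerr, McCarthy and Shalit proved that the Drury--Arveson space, restricted to a finite Riemann surface that is suitably mapped into the ball, becomes the Hardy space of the image, and that its multipliers become the bounded holomorphic functions. We give a short proof that uses neither the Szeg\H{o} kernel of the surface nor Toeplitz operators. It rests on the fact that, along the boundary, the real part of the Drury--Arveson kernel is the sum of a Poisson-type kernel and a bounded one. The proof allows singular images and infinite dimensional balls, and it needs one derivative at the boundary instead of two.
\end{abstract}

\maketitle

\section{Introduction and statement of the main result}

This note concerns the following question.

\smallskip
(Q) Let $W$ be the image of a finite Riemann surface in the unit ball. Which functions on $W$ extend to elements of the Drury--Arveson space, and which extend to its multipliers?
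\smallskip

Let $\B_d$ be the open unit ball of $\C^d$, where $1\le d\le\infty$ and $\C^\infty$ means $\ell^2$. The Drury--Arveson space $H^2_d$ is the Hilbert space of holomorphic functions on $\B_d$ with reproducing kernel
\[
k_w(z)=\frac{1}{1-\la z,w\ra},
\]
and $\cM_d$ is its multiplier algebra. For $W\subseteq\B_d$, put
\[
\cF_W=\overline{\operatorname{span}}\{k_w:w\in W\},\qquad
\cM_W=\{\Phi|_W:\Phi\in\cM_d\}.
\]
We regard $\cF_W$ as a space of functions on $W$, and give $\cM_W$ the quotient norm.

As usual, a function on $W$ is called \emph{holomorphic} if near each point of $W$ it is the restriction of a holomorphic function on an open subset of $\C^d$. If $h$ maps a Riemann surface $\Sigma$ holomorphically onto $W$, then $H^2_h(\Sigma)$ and $H^\infty_h(\Sigma)$ consist of those functions in the Hardy spaces $\hts$ and $H^\infty(\Sigma)$ that can be written as $F\circ h$ with $F$ holomorphic on $W$.

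\begin{theorem}\label{main}
Let $\Sigma$ be a finite Riemann surface, let $h:\Sigma\to\B_d$ be a proper holomorphic map, and let $W=h(\Sigma)$. Suppose that $h$ is $C^1$ up to $\ps$, is one-to-one on $\ps$, and satisfies the transversality condition
\begin{equation}\label{trans}
\la Dh(\zeta),h(\zeta)\ra\neq0,\qquad \zeta\in\ps .
\end{equation}
Then $F\mapsto F\circ h$ is a bounded invertible map of $\cF_W$ onto $H^2_h(\Sigma)$, and a Banach algebra isomorphism of $\cM_W$ onto $H^\infty_h(\Sigma)$.
\end{theorem}

This contains the main theorem of M.~Kerr, J.~McCarthy and O.~Shalit \cite[Theorem 4.2]{KMS}. They assume in addition that $h$ is $C^2$ up to $\ps$, that $h$ is injective and non-singular off a finite set, and that $W$ is a common zero set of functions in $H^2_d$. The case of the disk is due to D.~Alpay, M.~Putinar and V.~Vinnikov \cite{APV}, and that of planar domains to N.~Arcozzi, R.~Rochberg and E.~Sawyer \cite[Subsection 2.3.6]{ARS}. The result of \cite{APV} was stated for $C^1$ maps, but its proof requires $C^2$; see \cite{ARS} and the introduction of \cite{DHS}. K.~Davidson, M.~Hartz and O.~Shalit \cite{DHS} showed that \eqref{trans} follows from the other hypotheses, and that injectivity on the boundary cannot be dropped.

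The proof in \cite{KMS} follows the plan of \cite{APV}. The kernel $1/(1-\la h(\zeta),h(\eta)\ra)$ is divided by the Szeg\H{o} kernel of $\Sigma$, and a second order expansion splits the associated operator into a Toeplitz operator and a compact one. This calls for Fay's formula for the Szeg\H{o} kernel in terms of theta functions. It also calls for a description of the Toeplitz algebra of $\Sigma$ modulo the compacts, which is obtained from Stout's embedding theorem.

We keep from \cite{APV} the idea of looking for a Fredholm operator, but we let it act on \emph{real} functions on $\ps$, as in the classical solution of the Dirichlet problem by double layer potentials. Then only the real part of the kernel matters, and for distinct unit vectors $x,y$ we have
\[
\re\frac1{1-\la x,y\ra}=\frac{\|x-y\|^2}{2\,|1-\la x,y\ra|^2}.
\]
On a transversal $C^1$ curve this is bounded. So there is no singular integral to estimate, and the Szeg\H{o} kernel is not needed.

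The real part of the kernel is a familiar tool for upper bounds. It is the basis of the description of Carleson measures in \cite{ARS}, including those carried by transversal $C^1$ surfaces. It also underlies the potential theory of N.~Chalmoukis and M.~Hartz \cite[Section 2]{CH}, where a form of the first equality in \eqref{energy} below appears. The point of this note is that the real part also yields a lower bound, and that this lower bound suffices.

Section~\ref{back} lists the standard facts that we use. In Section~\ref{codim} we show that composition with $h$ is bounded and has closed range of finite codimension. If one grants that the polynomials in $h$ are dense in $H^2_h(\Sigma)$, as is done in \cite{KMS}, this already gives the theorem. Section~\ref{iso} identifies the range without granting it.

\section{Background on the function spaces}\label{back}

A finite Riemann surface $\Sigma$ has finitely many components. Each is a proper open subset of a compact Riemann surface, is bounded by finitely many disjoint analytic Jordan curves, and lies on one side of them. Fix a regular analytic parametrization of each boundary curve by $\R/\Z$. Let $\sigma$ be the resulting Lebesgue measure on $\ps$. Let $\rho(\zeta,\eta)$ be the distance in $\R/\Z$ if $\zeta$ and $\eta$ lie on the same curve, and $1$ otherwise.

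Let $A(\Sigma)$ be the algebra of continuous functions on $\overline\Sigma$ that are holomorphic in $\Sigma$. The space $\hts$ is the closure of $A(\Sigma)$ in $L^2$ of harmonic measure, with one base point in each component. Harmonic measure has a positive continuous density with respect to $\sigma$, so we may and do use the equivalent norm of $L^2(\sigma)$. We need three standard facts (see \cite{AS,Heins} for the general theory).

\begin{itemize}
\item[(H1)] The Poisson integral identifies $\hts$ with a space of holomorphic functions on $\Sigma$ on which point evaluations are continuous. In particular, an element with purely imaginary boundary values is locally constant.
\item[(H2)] Each $\varphi\in H^\infty(\Sigma)$ belongs to $\hts$ and multiplies it into itself, with norm at most $\|\varphi\|_\infty$.
\item[(H3)] If $q\in A(\Sigma)$ has no zeros on $\ps$, then $q\hts$ is the set of $f\in\hts$ for which $f/q$ is holomorphic in $\Sigma$.
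\end{itemize}
For (H3), note that these $f$ form a closed subspace of finite codimension. Its intersection with $A(\Sigma)$, namely $qA(\Sigma)$, is therefore dense in it, and $q\hts$ is closed.

In $H^2_d$, homogeneous functions of different degrees are orthogonal, and
\begin{equation}\label{homog}
\big\la \la\cdot,y\ra^n,\la\cdot,x\ra^n\big\ra_{H^2_d}=\la x,y\ra^n,\qquad x,y\in\C^d .
\end{equation}
The linear functions $\la\cdot,y\ra$ are multipliers. Finally, by the Pick property of $H^2_d$, every multiplier of $\cF_W$ extends to an element of $\cM_d$ of the same norm. Thus $\cM_W$ is the multiplier algebra of $\cF_W$; see \cite{AMbook} and \cite[Proposition 2.6]{DRS}.

From now on $h$ is as in Theorem~\ref{main}. When $d=\infty$, its smoothness is understood in norm. Since $h$ is proper, $\|h\|=1$ on $\ps$. We write $a\lesssim b$ if $a\le Cb$ with $C$ depending only on $h$ and the parametrizations, and $a\asymp b$ if $a\lesssim b\lesssim a$.

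\section{The range of composition has finite codimension}\label{codim}

For $\zeta,\eta\in\ps$, put
\[
\Delta(\zeta,\eta)=1-\la h(\zeta),h(\eta)\ra .
\]

\begin{lemma}\label{geom}
On $\ps\times\ps$ we have $0\le\re\Delta\lesssim\rho^2$ and $|\Delta|\asymp\rho$.
\end{lemma}

\begin{proof}
As $h(\zeta)$ and $h(\eta)$ are unit vectors,
\[
2\re\Delta=\|h(\zeta)-h(\eta)\|^2,\qquad \Delta=\la h(\eta)-h(\zeta),h(\eta)\ra .
\]
The upper bounds follow because $h$ is Lipschitz on $\ps$. Near the diagonal we have, in the boundary parameter,
\[
\Delta(s,t)=(t-s)\la h'(t),h(t)\ra+o(|t-s|)
\]
uniformly, so $|\Delta|\gtrsim\rho$ there by \eqref{trans}. Off the diagonal $\Delta\ne0$, since $h$ is one-to-one on $\ps$. Compactness finishes the proof.
\end{proof}

\begin{prop}\label{key}
The map $F\mapsto F\circ h$ is bounded from $H^2_d$ into $\hts$. Its range $M$ is closed and has finite codimension.
\end{prop}

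\begin{proof}
We estimate the adjoint of this map on real functions. For a continuous real function $u$ on $\ps$, define
\[
Tu(z)=\int_\ps\frac{u(\eta)}{1-\la z,h(\eta)\ra}\,d\sigma(\eta),\qquad z\in\B_d .
\]
The homogeneous part of $Tu$ of degree $n$ is $u_n=\int u(\eta)\la\cdot,h(\eta)\ra^n\,d\sigma(\eta)$, and \eqref{homog} gives
\[
\|u_n\|^2=\iint\la h(\zeta),h(\eta)\ra^n\,u(\zeta)u(\eta)\,d\sigma\,d\sigma .
\]
Summing a geometric series and taking real parts, we get for $0<\eps\le1$
\begin{equation}\label{energy}
\begin{split}
\sum_{n\ge0}\frac{\|u_n\|^2}{(1+\eps)^{n+1}}
&=\iint\re\frac1{\eps+\Delta}\;u(\zeta)u(\eta)\,d\sigma\,d\sigma\\
&=\iint(P_\eps+S_\eps)\,u(\zeta)u(\eta)\,d\sigma\,d\sigma,
\end{split}
\end{equation}
where
\[
P_\eps=\frac{\eps}{|\eps+\Delta|^2},\qquad S_\eps=\frac{\re\Delta}{|\eps+\Delta|^2}.
\]
Since $\re\Delta\ge0$, we have $|\eps+\Delta|^2\asymp\eps^2+|\Delta|^2$. So Lemma~\ref{geom} gives
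\[
P_\eps\asymp\frac{\eps}{\eps^2+\rho^2},\qquad 0\le S_\eps\lesssim1 .
\]

Let $\eps\to0$. Off the diagonal, $S_\eps$ converges boundedly to $\re(1/\Delta)$. This bounded symmetric kernel defines a compact self-adjoint operator $S$ on the real Hilbert space $L^2_\R(\sigma)$. The kernel $P_\eps$ is comparable to the Poisson kernel. Hence $m_\eps(\zeta):=\int P_\eps(\zeta,\eta)\,d\sigma(\eta)\asymp1$, and $\int P_\eps(\zeta,\eta)|u(\eta)-u(\zeta)|\,d\sigma(\eta)\to0$ uniformly in $\zeta$. Thus \eqref{energy} equals
\[
\int m_\eps u^2\,d\sigma+\la Su,u\ra+o(1).
\]
By monotone convergence on the left of \eqref{energy}, we conclude that $Tu\in H^2_d$ and
\begin{equation}\label{est}
\|Tu\|^2-\la Su,u\ra\ \asymp\ \|u\|^2_{L^2(\sigma)} .
\end{equation}

By the upper bound in \eqref{est}, $T$ extends to a bounded complex linear operator from $L^2(\sigma)$ to $H^2_d$, given by the same formula, and \eqref{est} persists on $L^2_\R(\sigma)$. For $w\in\B_d$,
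\[
\la Tu,k_w\ra=Tu(w)=\la u,k_w\circ h\ra ,
\]
so $T^*k_w=k_w\circ h\in A(\Sigma)$. The $k_w$ span a dense subspace of $H^2_d$, and point evaluations are continuous on both spaces. Therefore $T^*$ maps $H^2_d$ into $\hts$, and $T^*F=F\circ h$ for all $F$. This proves boundedness.

Now let $Ru=\re(T^*Tu)$ for $u\in L^2_\R(\sigma)$. Then $\la Ru,v\ra=\re\la Tu,Tv\ra$, so the lower bound in \eqref{est} shows that the self-adjoint operator $R-S$ is invertible. As $S$ is compact, the range of $R$ has finite codimension. Thus every $f\in\hts$ that satisfies a certain finite set of real linear conditions has $\re f=Ru$ for some $u$. For such an $f$, the function $f-(Tu)\circ h$ has purely imaginary boundary values, so it is locally constant by (H1). The locally constant functions form a finite dimensional space, so $M$ has finite codimension in $\hts$. Finally, if the range of a bounded operator between Hilbert spaces has finite codimension, then it is closed, by the open mapping theorem.
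\end{proof}

\begin{example}
For the identity map of the disk, $\re(1/\Delta)=\frac12$ off the diagonal, so $S$ has rank one. The splitting above then reflects the familiar fact that twice the real part of the Cauchy kernel is the Poisson kernel plus $1$.
\end{example}

\section{Composition is an isomorphism}\label{iso}

It remains to see that the finitely many conditions defining $M$ involve only derivatives at interior points. Arguments of this kind are well known for invariant subspaces \cite{AC,AB} and subalgebras \cite{Gam,AMhyp} of finite codimension. A similar passage from finite codimension to local conditions is made in \cite{DEY} for curves in the polydisk. We give a direct proof.

\begin{lemma}\label{cond}
There is a function $q\in A(\Sigma)$ with no zeros on $\ps$ such that $q\hts\subseteq M$.
\end{lemma}

\begin{proof}
Let $J$ be the vector space of all $q\in A(\Sigma)$ that are $C^1$ on $\ps$ and satisfy $q\hts\subseteq M$. Fix $\eta\in\ps$ and put $\varphi=\la h(\cdot),h(\eta)\ra$. Since linear functions multiply $H^2_d$, we have $\varphi M\subseteq M$. So multiplication by $\varphi$ induces an operator $X$ on the finite dimensional space $\hts/M$.

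As $|\varphi|<1$ in $\Sigma$, for each $f\in\hts$ the sequence $\varphi^nf$ is bounded in norm and tends to $0$ pointwise, hence weakly. Therefore $X^n\to0$, and the characteristic polynomial $p$ of $X$ has $p(1)\ne0$. By the Cayley--Hamilton theorem $p(\varphi)\in J$, and this function takes the value $p(1)$ at $\eta$.

By compactness, finitely many elements of $J$ have no common zero on $\ps$. Any two of them, $q_1$ and $q_2$, can be replaced by one. Indeed, the values of the $C^1$ function $q_1/q_2$ on $\ps\cap\{q_2\ne0\}$ form a set of area zero, and for $c$ outside this set, $q_1-cq_2$ vanishes on $\ps$ only where both $q_1$ and $q_2$ do. Repeating this step produces $q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Clearly $M\subseteq H^2_h(\Sigma)$. Conversely, let $f=F\circ h\in\hts$, with $F$ holomorphic on $W$. Take $q$ from Lemma~\ref{cond}. Its zero set $Z$ is finite; let $n\ge1$ bound the multiplicities. We shall match $f$ to order $n$ on $Z$ by a polynomial in $h$.

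Choose a local coordinate $t$ centered at each point of $Z$. Let $E\subseteq\C^d$ be the finite dimensional space spanned by the Taylor coefficients of $h$ of order less than $n$ at these points, and let $\Pi$ be the orthogonal projection onto $E$. Then $h(Z)\subseteq E$, and $h-\Pi h=O(t^n)$ at each point of $Z$. (If $d<\infty$, one can simply take $E=\C^d$.)

For each $w\in h(Z)$, let $F_w$ be holomorphic near $w$ in $\C^d$ and agree there with $F$ on $W$. By Hermite interpolation, there is a polynomial $Q$ on $E$ such that $Q(z)-F_w(z)=O(\|z-w\|^n)$ as $z\to w$ in $E$, for each of these finitely many $w$. At a point $\zeta\in Z$ with $h(\zeta)=w$, we then have
\[
f=F_w\circ h=F_w\circ\Pi h+O(t^n)=Q\circ\Pi h+O(t^n).
\]
By (H3), $f-Q\circ\Pi h\in q\hts\subseteq M$. Also $Q\circ\Pi$ is a polynomial in finitely many linear functions, so it belongs to $H^2_d$, and $Q\circ\Pi h\in M$. Hence $f\in M$.

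We have shown that $M=H^2_h(\Sigma)$. The kernel of composition with $h$ consists of the functions in $H^2_d$ that vanish on $W$, so it is $\cF_W^\perp$. By Proposition~\ref{key} and the open mapping theorem, $\alpha:F\mapsto F\circ h$ is a bounded invertible map of $\cF_W$ onto $H^2_h(\Sigma)$.

Every $\Phi\in\cM_W$ is bounded and holomorphic on $W$, so $\Phi\circ h\in H^\infty_h(\Sigma)$. Conversely, let $\Phi$ be bounded and holomorphic on $W$. By (H2), $\Phi\circ h$ multiplies $H^2_h(\Sigma)$ into itself. Conjugating by $\alpha$, we see that $\Phi$ multiplies $\cF_W$. So $\Phi\in\cM_W$, and
\begin{equation}\label{norms}
\|\Phi\circ h\|_\infty\le\|\Phi\|_{\cM_W}\le\|\alpha\|\,\|\alpha^{-1}\|\,\|\Phi\circ h\|_\infty .
\end{equation}
Thus composition with $h$ is an isomorphism of $\cM_W$ onto $H^\infty_h(\Sigma)$.
\end{proof}

The extension theorem of \cite{KMS} and its application to the isomorphism problem now follow under the $C^1$ hypothesis.

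\begin{cor}
Let $W$ be as in Theorem~\ref{main}. There is a constant $K$ such that every bounded holomorphic function $\Phi$ on $W$ extends to an element of $\cM_d$ of norm at most $K\sup_W|\Phi|$.
\end{cor}

\begin{proof}
Combine \eqref{norms} with the norm preserving extension of multipliers recalled in Section~\ref{back}.
\end{proof}

\begin{cor}
Let $V$ and $W$ be images of maps that satisfy the hypotheses of Theorem~\ref{main}. For every biholomorphism $g:W\to V$, the map $\Phi\mapsto\Phi\circ g$ is an isomorphism of $\cM_V$ onto $\cM_W$.
\end{cor}

\begin{proof}
By Theorem~\ref{main}, these are the algebras of all bounded holomorphic functions on $V$ and on $W$, with norms equivalent to the supremum norms.
\end{proof}

\end{document}
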